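\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Boundary continuity at outward singularities]{A short proof of the
boundary continuity \\ of nonlocal minimal surfaces \\ at outward singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nonlocal minimal surfaces in a cylinder may jump at its boundary. Dipierro,
Savin, and Valdinoci proved that no jump occurs where the cross-section has an
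outward singularity of type~$C^{1,s}$ or worse, for instance a convex corner.

We give a short proof of their theorem directly from the definition of
minimality. It uses a single competitor, obtained by deleting a ball from the
minimizer, and needs neither the Euler--Lagrange equation nor a height bound.
The argument also yields an explicit modulus of continuity, which is linear at
convex corners.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
The minimizers of the fractional perimeter, introduced in~\cite{CRS}, need not
attain their exterior datum continuously. This ``stickiness'' was found
in~\cite{DSV17} and is generic for graphs in the plane~\cite{DSV20};
see~\cite{DSV26} for recent results on the resulting boundary trace. The
simulations of Borthagaray, Li, and Nochetto~\cite{BLN} indicated that
stickiness disappears at convex corners of the domain. Dipierro, Savin, and
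Valdinoci~\cite{DSV23} confirmed this, and covered much milder singularities
as well.

Their proof is by contradiction and has three steps. A global height
bound~\cite[Lemma~3.3]{DSV16} and compactness produce a point of the surface
lying above the singularity. The viscosity Euler--Lagrange
inequality~\cite[Theorem~5.1]{CRS} shows that the nonlocal mean curvature at
this point is nonpositive. Finally, a dyadic computation shows that this
curvature is~$+\infty$. Most of the work lies in the two quoted results, the
first of which is derived from the second by sliding. Cabr\'e~\cite{Cab}
simplified the proof of the second by means of calibrations; his argument
treats smooth touching sets first, and then recovers the principal value by
approximation. We know of no shorter route to the theorem in the literature.

The purpose of this note is to dispense with both results. Deleting a piece of
the minimizer above the singularity saves an amount of energy \emph{per unit
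volume} that becomes infinite as the piece shrinks. Hence no sharp first
variation is needed, and any error proportional to the deleted volume is
harmless. When the piece is cut out by a ball, such a crude estimate takes a
few lines. Moreover, the same ball works at every height, so that no height
bound is required.

\subsection{Main results}
Let~$n\ge2$ and~$s\in(0,1)$. Points of~$\R^{n+1}$ are written
as~$X=(x,x_{n+1})=(x',x_n,x_{n+1})$, with~$x'\in\R^{n-1}$. We denote
by~$\B_\rho(P)$ the open balls of~$\R^{n+1}$, and we
set~$B_\rho:=\{x\in\R^n:|x|<\rho\}$ and~$C_\rho:=B_\rho\times\R$. All sets are
measurable, and are identified when they differ by a null set.\footnote{Minimality
is insensitive to null sets. We will show that~$E$ has measure zero in an
\emph{open} set containing~$C_\delta\cap\{x_{n+1}\ge\e\}$. Hence~\eqref{THESIS}
holds pointwise for each of the usual representatives of~$E$, such as its
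measure theoretic interior or closure. By~$\partial E$ we mean the set of
points whose neighborhoods all meet both~$E$ and~$E^c$ in positive measure.}
For an open set~$U\subseteq\R^{n+1}$, put
\begin{gather*}
L_s(A,A'):=\iint_{A\times A'}\frac{dX\,dY}{|X-Y|^{n+1+s}},\\
\Per_s(E,U):=L_s(E\cap U,E^c)+L_s(E\setminus U,U\setminus E).
\end{gather*}

\begin{definition}\label{DEF}
A set~$E\subseteq\R^{n+1}$ is $s$-minimal in an open set~$\Omega$ if, for each
bounded open~$U\subseteq\Omega$, one has~$\Per_s(E,U)<+\infty$
and~$\Per_s(E,U)\le\Per_s(F,U)$ whenever~$F\setminus U=E\setminus U$.
\end{definition}

Throughout, $\Omega=\omega\times\R$ with~$\omega\subseteq\R^n$ open. The
following is the main result of~\cite{DSV23}, where it appears as Theorem~1.3.

\begin{theorem}[Continuity at outward singularities]\label{MAIN}
Let~$\rho,c>0$ and~$\beta\in(0,1+s]$. Let~$\varphi:\R^{n-1}\to[0,+\infty)$
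satisfy~$\varphi(0)=0$,
\begin{equation}\label{DOMAIN}
\varphi(x')\ge c|x'|^\beta\ \text{ for }|x'|<\rho,\qquad\text{and}\qquad
\omega\cap B_\rho=\{x_n>\varphi(x')\}\cap B_\rho.
\end{equation}
Let~$E$ be $s$-minimal in~$\Omega$ and suppose that, for a
measurable~$\psi:\R^n\to\R$,
\begin{equation}\label{DATUM}
E\setminus\Omega=\{x_{n+1}<\psi(x)\}\setminus\Omega\qquad\text{and}\qquad
\psi\le0\ \text{ in }B_\rho.
\end{equation}
Then to each~$\e>0$ there corresponds a~$\delta>0$ for which
\begin{equation}\label{THESIS}
E\cap C_\delta\subseteq\{x_{n+1}\le\e\}.
\end{equation}
\end{theorem}

In~\cite{DSV23} it is also assumed that~$\omega$ is bounded and Lipschitz and
that~$\psi$ is locally bounded. These assumptions play no role here. As in that
paper, the theorem settles the case of convex corners.

\begin{corollary}[Convex corners]\label{CORNER}
Let~$n=2$, let~$\omega$ have a convex corner at~$0$, and let~$E$ be $s$-minimal
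in~$\Omega$ and satisfy~\eqref{DATUM} with~$\psi=0$ near~$0$. Then to
each~$\e>0$ there corresponds a~$\delta>0$ for
which~$(\partial E)\cap C_\delta\subseteq\{|x_3|\le\e\}$.
\end{corollary}

Since the proof involves no compactness, it also provides a rate. We make no
claim that this rate is optimal.

\begin{theorem}[Modulus of continuity]\label{RATE}
In Theorem~\ref{MAIN}, let~$\beta\ge1$ and~$\e\le\min\{\rho,1\}$.
Then~\eqref{THESIS} holds with
$$
\delta=\frac1C\,\e^{\frac{s+\beta-1}{1+s-\beta}}\quad\text{if }\beta<1+s,
\qquad\qquad
\delta=\exp(-C\e^{-s})\quad\text{if }\beta=1+s,
$$
where~$C>0$ depends only on~$n$, $s$, $c$, and~$\beta$.
\end{theorem}

In particular, $\delta$ is proportional to~$\e$ at a convex corner,
where~$\beta=1$, whatever the datum is outside~$C_\rho$.

Three ideas below are borrowed. The divergence of the integral
in~\eqref{DIV} is the mechanism discovered in~\cite{DSV23}.
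Lemma~\ref{BALL} is an instance, for concentric spheres, of the calibration
argument of Cabr\'e~\cite{Cab}, found independently for halfspaces by
Pagliari~\cite{Pag}. Testing minimality by pushing a surface slightly into the
minimizer is also the starting point of the proofs of the viscosity inequality
in~\cite{CRS,Cab}. Our contribution is the observation that the resulting crude
inequality~\eqref{KEY}, for one ball, already implies the theorem. No result
from these papers is used in the proofs. The example of discontinuity
in~\cite[Theorem~1.5]{DSV23}, which addresses the sharpness of the
exponent~$1+s$, is a separate result and is not revisited here.

Section~\ref{SEC2} contains the complete proofs of Theorem~\ref{MAIN} and
Corollary~\ref{CORNER}. Section~\ref{SEC3} is needed only for
Theorem~\ref{RATE}.

\section{Proofs of Theorem~\ref{MAIN} and Corollary~\ref{CORNER}}\label{SEC2}

We first show that a subset of a ball interacts with the outside no more than
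with the rest of the ball, up to a volume term. Set
$$
\kappa:=\frac1s\int_{S^n}\frac{d\theta}{|2\theta_1|^{s}},
$$
which is finite because~$s<1$.

\begin{lemma}\label{BALL}
If~$\B\subseteq\R^{n+1}$ is an open ball with center~$Q$ and~$A\subseteq\B$, then
$$
L_s(A,\B^c)\le L_s(A,\B\setminus A)+\kappa\int_A\frac{dX}{|X-Q|^s}.
$$
\end{lemma}

\begin{proof}
Take~$Q=0$ and let~$\sigma(X,Y):=\sign(|Y|^2-|X|^2)$. For~$\tau>0$, let~$L^\tau$
be defined as~$L_s$, but with the even, integrable
kernel~$K_\tau(Z):=|Z|^{-n-1-s}\chi_{\{|Z|>\tau\}}$. The function~$\sigma$
equals~$1$ on~$A\times\B^c$, is at least~$-1$ on~$A\times(\B\setminus A)$, and
is antisymmetric on~$A\times A$. Therefore
$$
L^\tau(A,\B^c)\le L^\tau(A,\B\setminus A)
+\int_A\int_{\R^{n+1}}\sigma(X,X+Z)\,K_\tau(Z)\,dZ\,dX.
$$
Since~$\sigma(X,X\pm Z)=\sign(|Z|^2\pm2X\cdot Z)$, the contributions of~$Z$
and~$-Z$ cancel when~$|Z|^2<2|X\cdot Z|$. So, for~$X\ne0$, the inner integral is
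at most
$$
\int_{\{|Z|^2\ge2|X\cdot Z|\}}\frac{dZ}{|Z|^{n+1+s}}
=\int_{S^n}\int_{2|X\cdot\theta|}^{+\infty}\frac{dt}{t^{1+s}}\,d\theta
=\frac{\kappa}{|X|^s}.
$$
Now let~$\tau\searrow0$ and use monotone convergence.
\end{proof}

Next we compare~$E$ with~$E\setminus\B$. This is our only use of minimality.

\begin{corollary}\label{CUT}
Let~$E$ be $s$-minimal in~$\Omega$, and let~$\B$ be an open ball with
center~$Q$ such that~$A:=E\cap\B\subseteq\Omega$. Then
\begin{equation}\label{KEY}
2L_s(A,E^c\setminus\B)\le\kappa\int_A\frac{dX}{|X-Q|^s}.
\end{equation}
\end{corollary}

\begin{proof}
Use Definition~\ref{DEF} with~$U:=\Omega\cap\B$
and~$F:=E\setminus A=E\setminus\B$. It gives~$L_s(A,E^c)<+\infty$ and, after
cancelling the common finite term~$L_s(F,U\setminus A)$,
$$ L_s(A,E^c)\le L_s(A,E\setminus\B). $$
Split~$E^c$ into~$\B\setminus A$ and~$E^c\setminus\B$, and
add~$L_s(A,E^c\setminus\B)$ to both sides:
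$$ L_s(A,\B\setminus A)+2L_s(A,E^c\setminus\B)\le L_s(A,\B^c). $$
Apply Lemma~\ref{BALL} and cancel~$L_s(A,\B\setminus A)$, which is at
most~$L_s(A,E^c)$ and hence finite.
\end{proof}

We will apply~\eqref{KEY} to a ball that enters the cylinder by a small
depth~$\delta$ above the singular point. The right-hand side is then at most a
fixed multiple of~$|A|$, while the left-hand side is at least a large multiple
of~$|A|$.

\begin{proof}[Proof of Theorem~\ref{MAIN}]
We may decrease~$c$ and~$\rho$ so that~$c,\rho\le1$, and then replace~$\beta$
by~$\max\{\beta,1\}$. Let~$r:=\frac13\min\{\e,\rho\}$ and
$$
D:=\big\{Y\in\R^{n+1}:\ 0<y_n<c|y'|^\beta,\ \ |y_{n+1}|<|y'|<r\big\}.
$$
On~$D$ we have~$|Y|\le2|y'|<2r$. Integrating first in~$y_n$ and~$y_{n+1}$, we get
\begin{equation}\label{DIV}
\int_D\frac{dY}{|Y|^{n+1+s}}\ge\frac{c}{2^{n+s}}
\int_{\{|y'|<r\}}\frac{dy'}{|y'|^{n+s-\beta}}=+\infty,
\end{equation}
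because~$y'\in\R^{n-1}$ and~$n+s-\beta\ge n-1$. By monotone convergence, we can
thus fix~$\delta\in(0,r)$ such that
\begin{equation}\label{CHOICE}
I(\delta):=\int_{D\cap\{y_n>\delta\}}
\frac{dY}{\big(|Y|+\sqrt{3r\delta}\,\big)^{n+1+s}}\ge\frac{\kappa}{r^s}.
\end{equation}
We claim that
\begin{equation}\label{CLAIM}
|E\cap\B_\delta(he_{n+1})|=0\qquad\text{for every }h\ge\e.
\end{equation}
This implies~\eqref{THESIS}, since countably many of these balls
cover~$C_\delta\cap\{x_{n+1}\ge\e\}$.

To prove~\eqref{CLAIM}, note
that~$\B_{3r}(he_{n+1})\subseteq C_\rho\cap\{x_{n+1}>0\}$. So,
by~\eqref{DATUM}, the points of~$E$ in this ball belong to~$\Omega$. Translate
vertically so that~$he_{n+1}$ becomes the origin, which leaves~$\Omega$
unchanged. By~\eqref{DOMAIN}, we now have
\begin{equation}\label{TRAP}
E\cap\B_{3r}(0)\subseteq\Omega\cap\{x_n>c|x'|^\beta\}.
\end{equation}
Let~$Q:=-re_n$, $\B:=\B_{r+\delta}(Q)$, and~$A:=E\cap\B$. Then
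$$ \B_\delta(0)\subseteq\B\subseteq\B_{3r}(0)\cap\{x_n<\delta\}, $$
and therefore~\eqref{TRAP} gives
$$
A\subseteq\Omega\cap\{x_n>0\}\qquad\text{and}\qquad
D\cap\{y_n>\delta\}\subseteq E^c\setminus\B.
$$
Each~$X\in A$ has~$x_n>0$, whence
$$ r^2+|X|^2\le|X-Q|^2<(r+\delta)^2\le r^2+3r\delta. $$
Thus~$|X|\le\sqrt{3r\delta}$ and~$|X-Q|\ge r$ on~$A$. These two bounds and
Corollary~\ref{CUT} yield
$$ 2I(\delta)\,|A|\le2L_s(A,E^c\setminus\B)\le\frac{\kappa}{r^s}\,|A|. $$
By~\eqref{CHOICE}, this forces~$|A|=0$. Since~$\B\supseteq\B_\delta(0)$, we
obtain~\eqref{CLAIM}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CORNER}]
Rotate~$\omega$ so that the inner bisector of the corner points along~$e_2$.
Then~\eqref{DOMAIN} holds with~$\beta=1$ and small~$c,\rho>0$. The reflection
of~$E^c$ across~$\{x_3=0\}$ is also $s$-minimal in~$\Omega$, with exterior
datum~$\{x_3<-\psi(x)\}$. Apply Theorem~\ref{MAIN} to this set and to~$E$.
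\end{proof}

\section{Proof of Theorem~\ref{RATE}}\label{SEC3}

The preceding argument works for any~$\delta\in(0,r)$
satisfying~\eqref{CHOICE}, so it remains to exhibit one.

\begin{proof}[Proof of Theorem~\ref{RATE}]
As before, $c\le1$, and now~$r=\e/3<1$. Suppose that
\begin{equation}\label{ELL}
0<\ell<r\qquad\text{and}\qquad\ell^{2-\beta}\le r,
\end{equation}
and set~$\delta:=c\ell^2/(2r)$. Then~$\delta<r$, $\delta\le c\ell^\beta/2$,
and~$\sqrt{3r\delta}\le2\ell$. For~$\ell<|y'|<r$, the section
of~$D\cap\{y_n>\delta\}$ over~$y'$ has area at least~$c|y'|^{1+\beta}$,
and~$|Y|+\sqrt{3r\delta}\le4|y'|$ on it. Hence
$$
I(\delta)\ge\frac{c}{4^{n+1+s}}\int_{\{\ell<|y'|<r\}}\frac{dy'}{|y'|^{n+s-\beta}}.
$$
Put~$\gamma:=1+s-\beta\in[0,s]$. By polar coordinates, \eqref{CHOICE} holds as
soon as
\begin{equation}\label{ENOUGH}
\int_\ell^r\frac{dt}{t^{1+\gamma}}\ge\frac{M}{r^s},
\end{equation}
where~$M$ depends only on~$n$, $s$, and~$c$. We may assume~$M\ge1/(1-s)$.

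If~$\gamma=0$, take~$\ell:=r\exp(-Mr^{-s})$. Then~\eqref{ENOUGH} is an equality,
and~\eqref{ELL} holds because~$\ell^{1-s}\le r^{1-s}\exp(-r^{-s})\le r$. This
gives~$\delta=\frac{cr}2\exp(-2Mr^{-s})\ge\exp(-C\e^{-s})$.

If~$\gamma>0$, take~$\ell:=(1+\gamma M)^{-1/\gamma}\,r^{s/\gamma}$. The integral
in~\eqref{ENOUGH} equals~$(\ell^{-\gamma}-r^{-\gamma})/\gamma$, which is at
least~$Mr^{-s}$ since~$r^{-\gamma}\le r^{-s}$. Also, \eqref{ELL} holds
because~$s\ge\gamma$ and~$s(2-\beta)-\gamma=(1-s)(\beta-1)\ge0$. This
gives~$\delta=C^{-1}\e^{2s/\gamma-1}$, which is the stated power.
\end{proof}

\end{document}
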